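\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title{Knots with few traceless $SU(2)$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

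\begin{document}

\begin{abstract}
We classify the knots in $S^3$ with exactly two conjugacy classes of irreducible, meridian-traceless $SU(2)$ representations: they are the figure eight and the cinquefoils.  We also show that a nontrivial knot of determinant one has at least four such classes, which is sharp, and that the total Betti number of the traceless representation variety detects the trefoils.  None of these results assumes nondegeneracy.  The main tools are a Lusternik--Schnirelmann inequality for the operator which defines the Alexander grading on instanton knot homology, and a congruence for monopole numbers in singular instanton homology.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kronheimer and Mrowka \cite[Corollary~7.17]{km-sutures} says that the group of a nontrivial knot in $S^3$ has an irreducible $SU(2)$ representation which sends meridians to traceless matrices.  For a trefoil this representation is unique up to conjugacy.  Baldwin and Sivek conjectured \cite{bs-trefoil}, and later proved \cite{bs-genus}, that every other nontrivial knot has at least two.  This bound is attained by the figure eight and by the cinquefoils $T_{\pm2,5}$, since a two-bridge knot $K$ has exactly $\frac12(\det(K)-1)$ such conjugacy classes.

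Here we determine all of the knots which attain it.  Viewing $SU(2)$ as the unit quaternions and fixing a meridian $m$, we write
\[ R(K) = \{\rho:\pi_1(S^3\ssm K)\to SU(2) \mid \rho(m)=\bi\}. \]
We let $R^*(K)\subset R(K)$ be the set of irreducible representations, and $n(K)\in\Z_{\geq0}\cup\{\infty\}$ the number of conjugacy classes in $R^*(K)$.

\begin{theorem}\label{thm:main}
A knot $K\subset S^3$ satisfies $n(K)=2$ if and only if it is the figure eight or a cinquefoil.
\end{theorem}

Lower bounds on $n(K)$ usually come from the inequality
\begin{equation}\label{eq:morse}
\dim \KHI(K)\leq 1+2n(K)
\end{equation}
for instanton knot homology.  This is known only when the representations are nondegenerate \cite{km-alexander,bs-trefoil}, since a single degenerate critical point can carry a great deal of homology.  When $n(K)=1$, symmetry forces the representation to be binary dihedral and $\det(K)$ to be $3$, and this implies nondegeneracy \cite{bs-genus}.

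When $n(K)=2$, the same symmetry shows that $\det(K)$ is $1$ or $5$, and each case presents a new difficulty.  If $\det(K)=1$, we know nothing about the nondegeneracy of the two representations.  If $\det(K)=5$ then \eqref{eq:morse} does apply, but knots with $\dim\KHI(K)=5$ have not been classified, and we must exclude candidates of every even genus $g\geq4$.  For three-bridge knots of determinant $5$, the conclusion is contained in Baldwin and Sivek's theorem on manifolds of Heegaard genus two \cite{bs-genus}.

Our replacement for \eqref{eq:morse} concerns the Chern--Simons invariant, a locally constant function $\cs:R(K)\to\R/\frac12\Z$ which we recall in Section~\ref{sec:background}.

\begin{theorem}\label{thm:two-values}
Let $K$ be a knot other than the unknot, the trefoils, and the figure eight.  If $H^2(R^*(K);\Q)=0$, then $\cs$ takes at least two values on $R^*(K)$.
\end{theorem}

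The hypothesis on $H^2$ holds whenever $n(K)$ is finite, because $R^*(K)$ is then a union of circles.  It also allows varieties of higher dimension.  This gives the following strengthening of the trefoil detection theorem of \cite{bs-genus}, which parallels the fact that only the trefoils have reduced Khovanov homology of rank $3$ \cite{bs-trefoil}.

\begin{corollary}
We have $\dim H^*(R(K);\Q)=3$ if and only if $K$ is a trefoil.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:flat}, $R(K)$ is the disjoint union of a point and $R^*(K)$.  For a trefoil, $R^*(K)$ is a circle.  Conversely, suppose that $\dim H^*(R^*(K);\Q)=2$.  Each component of $R^*(K)$ carries a free circle action, so it has Euler characteristic zero.  Hence $R^*(K)$ is connected and $H^2(R^*(K);\Q)=0$.  Then $\cs$ is constant on $R^*(K)$, and Theorem~\ref{thm:two-values} applies.  The unknot and the figure eight are excluded because for them $R^*(K)$ has zero and two components respectively.
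\end{proof}

The determinant one case of Theorem~\ref{thm:main} is part of the next result.  We write $\Sigma_2(K)$ for the branched double cover of $K$, and $\Gamma(K)=\pi_1(S^3\ssm K)/\langle\!\langle m^2\rangle\!\rangle$ for its $\pi$-orbifold group.

\begin{theorem}\label{thm:det-one}
Let $K$ be a nontrivial knot.
\begin{enumerate}
\item If $\det(K)=1$ then $n(K)\geq4$, and $\pi_1(\Sigma_2(K))$ has at least two conjugacy classes of irreducible $SU(2)$ representations.
\item The group $\Gamma(K)$ has exactly one conjugacy class of nonabelian $SO(3)$ representations if and only if $K$ is a trefoil.
\end{enumerate}
\end{theorem}

Both bounds in (1) are attained by $T_{3,5}$, whose branched double cover is the Poincar\'e sphere.  The existence of one irreducible representation of $\pi_1(\Sigma_2(K))$ in (1) is due to Cornwell, Ng, and Sivek \cite{cns}.

Finally, the method is not tied to traceless meridians.  Let $n_\alpha(K)$ be the number of conjugacy classes of irreducible representations with $\rho(m)$ conjugate to $e^{\bi\alpha}$.

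\begin{theorem}\label{thm:nearby}
Suppose that $K$ is neither the unknot nor a trefoil, and that $n(K)$ is finite.  Then $n_\alpha(K)\geq2$ for all $\alpha$ sufficiently close to $\frac\pi2$.
\end{theorem}

\subsection*{Outline}

Section~\ref{sec:background} reviews traceless representations and their relation to $\KHI$.

In Section~\ref{sec:ls} we prove Theorems~\ref{thm:two-values} and \ref{thm:det-one}.  The Alexander grading on $\KHI$ is given by the eigenvalues of an operator of degree $-2$ on a $\Z/8$-graded Floer group.  If the critical set has no rational second cohomology, then this operator can be made to decrease the Chern--Simons functional strictly.  Nonzero eigenvalues then give closed chains of instantons, which take four steps on average to travel once around the circle of Chern--Simons values.  Thus no critical value, however degenerate, can account for more than a quarter of the nonzero eigenvalues.  The strict decrease of action is the mechanism behind the cup-length estimates of L\^e--Ono \cite{le-ono} and Schwarz \cite{schwarz} in symplectic Floer theory; see \cite{daemi,nst} for other uses of the Chern--Simons filtration.

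In Section~\ref{sec:five} we treat determinant $5$.  Apart from the figure eight, a knot with $n(K)=2$ is, up to mirroring, strongly quasipositive of even genus $g$.  The concordance invariant $\tilde s$ of Daemi, Imori, Sato, Scaduto, and Taniguchi \cite{disst} therefore equals $g$.  On the other hand, we bound $\tilde s$ by the order of vanishing of a Laurent polynomial which counts pairs of singular instantons, and a congruence modulo $16$ shows that this order is at most $3$.  This section, and no other, uses the recent isomorphism between sutured instanton and Heegaard Floer homology \cite{iso}.

In Section~\ref{sec:nearby} we prove Theorem~\ref{thm:nearby}, by applying the inequality of Section~\ref{sec:ls} to the holonomy perturbations constructed in \cite{zentner,sz}.

\section{Background}\label{sec:background}

Write $G=\pi_1(S^3\ssm K)$, and let $\ell\in G$ be the longitude which commutes with $m$.  The space $R(K)$ is a compact real algebraic set containing a unique abelian representation $\theta$.  The circle $U(1)/\{\pm1\}$ acts freely on $R^*(K)$ by conjugation, and the quotient $X^*(K)$ has $n(K)$ points.  If $\varepsilon:G\to\{\pm1\}$ is the nontrivial character, then
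\[ \iota(\rho)=\bj\,(\varepsilon\rho)\,\bj^{-1} \]
defines an involution of $R(K)$ and of $X^*(K)$.  The following facts are known; the last one is the source of nondegeneracy in \cite{bs-genus}.

\begin{proposition}\label{prop:dihedral}
Let $K\subset S^3$ be a knot.
\begin{enumerate}
\item The fixed points of $\iota$ on $X^*(K)$ are the binary dihedral classes, and there are $\frac12(\det(K)-1)$ of them.
\item The map $\rho\mapsto\ad\rho$ identifies $X^*(K)/\iota$ with the set of conjugacy classes of nonabelian representations $\Gamma(K)\to SO(3)$.
\item If $\det(K)$ is prime, then every binary dihedral $\rho\in R^*(K)$ is nondegenerate, meaning that the restriction $H^1(G;\ad\rho)\to H^1(\langle m\rangle;\ad\rho)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), see \cite{ny} and \cite[Theorem~10]{klassen}.  For (2), a nontrivial representation $\Gamma(K)\to SO(3)$ sends $m$ to a rotation of order two.  It has exactly two lifts $G\to SU(2)$; these are traceless on $m$ and differ by $\varepsilon$.  Since $H_1(G)$ is cyclic, the lifts are abelian if and only if the original representation is.

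For (3), a class in the kernel is represented by a cocycle which vanishes on $m$, and such a cocycle descends to $\Gamma(K)$.  By transfer, it is enough to show that $H^1(\Gamma';\ad\rho)=0$ for the index two subgroup $\Gamma'=\pi_1(\Sigma_2(K))$.  Let $p=\det(K)$.  Then $\ad\rho|_{\Gamma'}=\R\oplus\C_\phi$ for a nontrivial character $\phi$ of $H_1(\Gamma')=\Z/p$, and $H^1(\Gamma';\R)=0$.  The cocycles with values in $\C_\phi$ form the kernel of a Fox matrix over $\Z[\zeta]$, where $\zeta=e^{2\pi i/p}$.  Modulo $1-\zeta$, the kernel of this matrix is $\operatorname{Hom}(\Gamma',\Z/p)$, which is one-dimensional.  Reduction cannot increase rank, so the space of $\C_\phi$-valued cocycles has dimension at most one.  It therefore consists of coboundaries.
\end{proof}

We now recall instanton knot homology from \cite{km-sutures,km-alexander}.  Let $F$ be a genus one surface with one boundary component, let $a,b$ be standard generators of $\pi_1(F)$, and form
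\[ Y(K)=\big(S^3\ssm N(K)\big)\cup(F\times S^1), \]
gluing $m$ to the $S^1$ factor and $\ell$ to $\partial F=[a,b]$.  Then $H_1(Y(K))$ is freely generated by $a$, $b$, and $m$.  Let $w$ be the Poincar\'e dual of $b$, and let $\cB$ be the space of $SO(3)$ connections on the adjoint of a $U(2)$ bundle with first Chern class $w$, modulo determinant one gauge transformations.  The Chern--Simons functional $\CS:\cB\to\R/\Z$ is defined up to an additive constant.  It is normalized so that a loop along which it drops by $\kappa$ has spectral flow $8\kappa$.

The Floer homology $I_*(Y(K))_w$, with complex coefficients, is relatively $\Z/8$-graded.  It has commuting operators $\mu(\pt)$ and $\mu(\bar S)$ of degrees $-4$ and $-2$, where $\bar S$ is the union of $F$ with a Seifert surface.  The eigenvalues of $\mu(\pt)$ are $\pm2$.  By definition $\KHI(K)$ is the generalized $2$-eigenspace of $\mu(\pt)$, and it is the direct sum of the generalized $2j$-eigenspaces $\KHI(K,j)$ of $\mu(\bar S)$, for $j\in\Z$.

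\begin{theorem}[\cite{km-sutures,km-alexander,bs-trefoil}]\label{thm:khi}
Let $K$ have genus $g\geq1$ and symmetrized Alexander polynomial $\Delta_K(t)=\sum a_jt^j$.
\begin{enumerate}
\item We have $\dim\KHI(K,j)=\dim\KHI(K,-j)\geq|a_j|$ for all $j$.
\item The group $\KHI(K,g)$ is nonzero, and it has dimension one exactly when $K$ is fibered.
\item If $K$ is fibered, then $\KHI(K,g-1)\neq0$.
\end{enumerate}
\end{theorem}

We set $M(K)=\sum_{j>0}\dim\KHI(K,j)$.  Eigenvalues will always be counted with algebraic multiplicity.

\begin{lemma}\label{lem:M}
The operator $\mu(\bar S)$ has $4M(K)$ nonzero eigenvalues on $I_*(Y(K))_w$.  If $M(K)\leq1$, then $K$ is the unknot, a trefoil, or the figure eight.
\end{lemma}

\begin{proof}
There are $2M(K)$ nonzero eigenvalues on $\KHI(K)$.  Multiplication by $e^{\pi is/4}$ in degree $s$ conjugates $\mu(\pt)$ to $-\mu(\pt)$ and $\mu(\bar S)$ to $\pm i\mu(\bar S)$, so there are equally many on the generalized $(-2)$-eigenspace of $\mu(\pt)$.  If $K$ is nontrivial and $M(K)\leq1$, then Theorem~\ref{thm:khi} shows that $K$ is fibered of genus one.
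\end{proof}

The next proposition adds Chern--Simons values to the description of flat connections in \cite[Lemma~7.15]{km-sutures}.

\begin{proposition}\label{prop:flat}
The flat connections in $\cB$ form a trivial double cover $Z(K)$ of $R(K)$, and the values of $\CS$ at the two points of any fiber differ by $\frac12$.  The induced function $\cs:R(K)\to\R/\frac12\Z$ is locally constant and $\iota$-invariant.  The two points over $\theta$ are nondegenerate critical points of $\CS$; in particular $\theta$ is isolated in $R(K)$.
\end{proposition}

\begin{proof}
The class $w$ is odd on $a\times S^1$ and even on $b\times S^1$ and $\bar S$.  So flat connections correspond to conjugacy classes of triples $(\rho,A,B)$, where $\rho:G\to SU(2)$ and the holonomies $A,B\in SU(2)$ along $a,b$ satisfy
\[ [A,\rho(m)]=-1,\qquad [B,\rho(m)]=1,\qquad [A,B]=\rho(\ell). \]
Each class has a unique representative with $\rho(m)=\bi$ and $A=\bj$.  The remaining relations say that $B\in U(1)$ and $B^{-2}=\rho(\ell)$.  This exhibits the double cover, with deck transformation $B\mapsto-B$.  The function $\CS$ is constant along piecewise smooth paths of flat connections, hence on each of the finitely many components of $Z(K)$.

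A class $\eta\in H^1(Y(K);\Z/2)$ acts on $\cB$ by an $SO(3)$ gauge transformation, multiplying holonomies by signs.  Its mapping torus is a bundle over $S^1\times Y(K)$ with $w_2=w+t\eta$, where $t$ generates $H^1(S^1)$.  Since $\eta$ has an integral lift, the Dold--Whitney formula gives $p_1\equiv2\langle\eta\cup w,[Y(K)]\rangle\pmod4$.  Thus $\eta$ shifts $\CS$ by $\frac12\eta(b)$.  The class which is nonzero only on $b$ induces the deck transformation, so the two points of a fiber have values differing by $\frac12$.  They therefore lie in different components, and the cover is trivial.  The class which is nonzero only on $m$ induces $\iota$, so $\cs\circ\iota=\cs$.

Finally, consider a point over $\theta$.  The adjoint action of $\langle a,m\rangle\cong\Z^2$ is a sum of three nontrivial characters, so it has no cohomology.  Any class in $H^1(Y(K);\ad)$ is thus represented by a cocycle $\xi$ with $\xi(a)=\xi(m)=0$.  On $G$ the coefficients are $\R\oplus\R_\varepsilon^2$, and $H^1(G;\R_\varepsilon)=0$ because $\Delta_K(-1)\neq0$, so $\xi(m)=0$ forces $\xi|_G=0$.  The relations $[b,m]=1$ and $[a,b]=\ell$ now give $\xi(b)\in\R\bi$ and $-2\xi(b)=\xi(\ell)=0$.  Hence $\xi=0$.
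\end{proof}

\section{Eigenvalues and Chern--Simons values}\label{sec:ls}

In this section we bound the number of nonzero eigenvalues of a surface operator in terms of critical values.  Let $Y$ be any closed, connected, oriented 3-manifold, and let $w\in H^2(Y;\Z)$ be odd on some surface.  We use the Banach space of holonomy perturbations from \cite[Section~3]{km-knot}, and write $\CS_f=\CS+f$.

\begin{theorem}\label{thm:ls}
Let $f_0$ be a holonomy perturbation, possibly zero.  Suppose that the critical set $Z$ of $\CS_{f_0}$ consists of irreducible connections, that it is homeomorphic to a finite complex with $H^2(Z;\Q)=0$, and that the set $V=\CS_{f_0}(Z)\subset\R/\Z$ is finite.  For $c\in V$, let $N_c$ be the number of critical points with value $c$ if they are all nondegenerate, and let $N_c=\infty$ otherwise.  Then for any $S\in H_2(Y;\Z)$, the number $r$ of nonzero eigenvalues of $\mu(S)$ on $I_*(Y)_w$ satisfies
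\begin{equation}\label{eq:ls}
r\leq\sum_{c\in V}\min\left(N_c,\frac r4\right).
\end{equation}
\end{theorem}

We first deduce the applications.

\begin{proof}[Proof of Theorem~\ref{thm:two-values}]
Suppose that $\cs$ is constant on $R^*(K)$.  By Proposition~\ref{prop:flat} we have $H^2(Z(K);\Q)=0$, the points over $R^*(K)$ account for at most two critical values, and the rest of $Z(K)$ consists of two nondegenerate points.  Theorem~\ref{thm:ls} and Lemma~\ref{lem:M} give
\begin{equation}\label{eq:count}
4M(K)\leq2M(K)+2.
\end{equation}
So $M(K)\leq1$, and $K$ is one of the excluded knots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det-one}]
The set $X^*(K)/\iota$ is nonempty since $K$ is nontrivial.  If it is a single point, then $n(K)\leq2$ and $\cs$ is constant on $R^*(K)$, so $K$ is a trefoil or the figure eight by Theorem~\ref{thm:two-values}.  For these knots $X^*(K)/\iota$ has one and two points respectively.  This proves (2), by Proposition~\ref{prop:dihedral}.

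If $\det(K)=1$, then $X^*(K)/\iota$ has at least two points and $\iota$ acts freely, so $n(K)\geq4$.  A nonabelian representation $\Gamma(K)\to SO(3)$ restricts nontrivially to the perfect group $\pi_1(\Sigma_2(K))$.  A nontrivial perfect subgroup of $SO(3)$ has trivial centralizer, so the restriction determines the representation.  We thus obtain two nonconjugate, nonabelian $SO(3)$ representations of $\pi_1(\Sigma_2(K))$.  They lift to $SU(2)$ because $\Sigma_2(K)$ is a homology sphere.
\end{proof}

To prove Theorem~\ref{thm:ls}, we recall the chain-level description of $\mu(S)$; see \cite{donaldson} and \cite[Section~7.2]{km-sutures}.  Let $W=[-1,1]\times Y$, and let $\cB^*(W)$ be the Hilbert manifold of irreducible $L^2_k$ connections on $W$ modulo gauge, for a fixed large $k$.  If $\mathbb{P}$ is the universal $SO(3)$ bundle, then the class $4\mu(S)=-p_1(\mathbb{P})/S$ is the first Chern class of a Hermitian line bundle $L\to\cB^*(W)$.

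Arbitrarily close to $f_0$ there are \emph{regular} perturbations $f$, for which all critical points are irreducible and nondegenerate and all moduli spaces of trajectories are cut out transversely.  The critical points then generate a complex computing $I_*(Y)_w$.  Let $\cM_d(x,y)$ be the $d$-dimensional moduli space of parametrized trajectories from $x$ to $y$.  By unique continuation, restriction to $W$ maps it to $\cB^*(W)$.  Let $e\geq1$, and let $s$ be any smooth section of $L^{\otimes e}$ whose pullbacks to the moduli spaces with $d\leq3$ are transverse to zero.  There is no bubbling in these dimensions, and
\begin{equation}\label{eq:A}
A(x)=\sum_y\#\big(\cM_2(x,y)\cap s^{-1}(0)\big)\,y
\end{equation}
is a chain map which induces $4e\,\mu(S)$.

The \emph{energy} of a trajectory is the drop along it of a real lift of $\CS_f$.  We regard $Z$ as a subset of $\cB^*(W)$, by way of constant trajectories.

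\begin{lemma}\label{lem:gap}
For every open neighborhood $U$ of $Z$ in $\cB^*(W)$ there is a $\delta>0$ such that, for all $f$ close enough to $f_0$, each trajectory of $\CS_f$ with energy less than $\delta$ restricts to a point of $U$.
\end{lemma}

\begin{proof}
Otherwise there are perturbations $f_n\to f_0$ and trajectories $B_n(t)$ of $\CS_{f_n}$ whose energies tend to zero and whose restrictions avoid $U$.  The energy is a constant multiple of $\int|\dot B_n|^2$.  By the flow equation, the curvature of the corresponding connection on $\R\times Y$ is bounded pointwise by a constant times $|\dot B_n|+|\nabla f_n(B_n)|$.  The first term tends to zero in $L^2$.  The second is uniformly bounded, because the gradient of a holonomy perturbation is bounded pointwise in terms of its norm.  Hence the curvature is bounded in $L^2$ on $[-2,2]\times Y$ and does not concentrate at any point.

By Uhlenbeck compactness and regularity for the perturbed equation \cite[Section~3]{km-knot}, a subsequence converges modulo gauge in $L^2_k(W)$.  The limit solves the $f_0$-perturbed equation and has zero energy.  It is therefore a point of $Z\subset U$, which is a contradiction.
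\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
We may assume that $r>0$.  Since $H^2(Z;\Z)$ is finite, some power $L^{\otimes e}$ is trivial over $Z$.  Choose a smooth section $s_0$ of $L^{\otimes e}$ with $|s_0|>1$ on $Z$, and apply Lemma~\ref{lem:gap} to $U=\{|s_0|>1\}$.  Let $\tilde V\subset\R$ be the preimage of $V$, and decrease $\delta$ so that distinct points of $\tilde V$ are more than $\delta$ apart.

As $f\to f_0$, the critical points of $\CS_f$ approach $Z$, and exactly one of them lies near each nondegenerate point of $Z$.  So we can fix a regular $f$, to which Lemma~\ref{lem:gap} applies, such that:
\begin{itemize}
\item each critical point $x$ has $\CS_f(x)$ within $\delta/3$ of a unique $c(x)\in V$;
\item for each $c\in V$, at most $N_c$ critical points have $c(x)=c$.
\end{itemize}
Define $A$ by \eqref{eq:A}, using a transverse section $s$ with $|s-s_0|<1$.  Then $s$ has no zeros in $U$, so every trajectory counted by $A$ has energy at least $\delta$.

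Call a sequence $x_0,x_1,\dots,x_q=x_0$ of critical points a \emph{cycle} if the coefficient of $x_t$ in $A(x_{t-1})$ is nonzero for each $t$.  We claim that for any cycle and any $c\in V$,
\begin{equation}\label{eq:cycle}
\#\{1\leq t\leq q\mid c(x_t)=c\}\leq\frac q4.
\end{equation}
To see this, choose for each $t$ a trajectory from $x_{t-1}$ to $x_t$ which is counted by $A$.  Their concatenation is a loop of spectral flow $2q$, so their total energy is the integer $q/4$.  Lift $\CS_f$ to $\R$ along this loop, and let $\tilde c_t\in\tilde V$ be the point within $\delta/3$ of the lifted value at $x_t$.  Each step has energy at least $\delta$, so
\[ \tilde c_0>\tilde c_1>\dots>\tilde c_q=\tilde c_0-\frac q4. \]
The interval $[\tilde c_0-\frac q4,\tilde c_0)$ contains exactly $q/4$ lifts of $c$, and \eqref{eq:cycle} follows.

Now let $r'$ be the number of nonzero eigenvalues of $A$ on the chain group.  Homology is an $A$-invariant subquotient of the chain group, so $r'\geq r$.  The sum of the principal $r'\times r'$ minors of $A$ is the product of its nonzero eigenvalues, so one of these minors is nonzero.  A nonzero term in its expansion gives a set of $r'$ critical points which is partitioned into cycles.  By \eqref{eq:cycle}, at most $r'/4$ of these points have $c(x)=c$.  Therefore $r'\leq\sum_c\min(N_c,r'/4)$, and so
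\[ 1\leq\sum_{c\in V}\min\left(\frac{N_c}{r'},\frac14\right)\leq\sum_{c\in V}\min\left(\frac{N_c}{r},\frac14\right). \]
This is \eqref{eq:ls}.
\end{proof}

\section{Knots of determinant five}\label{sec:five}

In this section we complete the proof of Theorem~\ref{thm:main}.  We use the invariant $\tilde s$ of \cite{disst}.  It is a homomorphism from the smooth concordance group to $\Z$, and it equals the slice genus on quasipositive knots \cite[Theorem~1.1 and Corollary~1.2]{disst}.  For strongly quasipositive knots it therefore equals the Seifert genus \cite{rudolph}.  The proof rests on two propositions.

\begin{proposition}\label{prop:s-bound}
If $n(K)=2$ and $\det(K)=5$, then $\dim\KHI(K)=5$ and $|\tilde s(K)|\leq3$.
\end{proposition}

\begin{proposition}\label{prop:sqp}
Suppose that $\dim\KHI(K)=\det(K)=5$ and that $K$ is not the figure eight.  Then up to mirroring, $K$ is strongly quasipositive of even genus $g\geq2$.  If $g=2$, then $K$ is a cinquefoil.
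\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The figure eight and the cinquefoils have determinant $5$.  Their groups are generated by two meridians, so all of their irreducible traceless representations are binary dihedral.  Thus $n(K)=2$ by Proposition~\ref{prop:dihedral}.

Conversely, suppose that $n(K)=2$.  Then $\iota$ fixes either no points or two points of $X^*(K)$, so $\det(K)$ is $1$ or $5$.  Theorem~\ref{thm:det-one} rules out the first case.  If $K$ is not the figure eight, then the two propositions show that its genus $g$ is even and that $2\leq g=|\tilde s(K)|\leq3$.  Hence $g=2$, and $K$ is a cinquefoil.
\end{proof}

\subsection{Singular instantons}

We recall what we need from the work of Daemi and Scaduto \cite{ds-equivariant,ds-clasp}.  After a regular perturbation, the irreducible critical points of the singular Chern--Simons functional of $K$ freely generate a $\Z/4$-graded module $C_*$ over $\mathcal{T}=\Z[T^{\pm1}]$.  If all of $X^*(K)$ is nondegenerate, then the perturbation can be chosen so that the generators are the points of $X^*(K)$.  There are maps
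\[ d:C_*\to C_{*-1},\qquad v:C_*\to C_{*-2},\qquad \delta_1:C_1\to\mathcal{T},\qquad \delta_2:\mathcal{T}\to C_2, \]
with $\delta_1$ extended by zero to the other degrees, which make $\tilde C=C_*\oplus C_{*-1}\oplus\mathcal{T}$ into a complex with differential
\[ \tilde d(\xi,\xi',u)=\big(d\xi,\ v\xi-d\xi'+\delta_2(u),\ \delta_1\xi\big). \]
Its homology at $T=1$ is $I^\natural(K)$ \cite[Section~8]{ds-equivariant}, and $I^\natural(K)\otimes\C\cong\KHI(K)$ \cite[Proposition~1.4]{km-unknot}.

The entries of $v$ are signed counts of instantons of index $2$ which satisfy a holonomy constraint, weighted by powers of $T$ according to a local system \cite[Section~7]{ds-equivariant}.  A loop of singular connections has an instanton number $k\in\Z$ and a monopole number $l\in\Z$.  Its spectral flow is $8k+4l$, and the monodromy of the local system around it is $T^{\pm2l}$, with the sign fixed by convention.

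To define $\tilde s$, one sets $\Lambda=T-T^{-1}$ and extends scalars to $\Q[\![\Lambda]\!]$, the completion of $\Q[T^{\pm1}]$ at $T=1$.  We write $\ord$ for the order of vanishing in $\Lambda$.  For $j\geq0$ and $u\in\Q[\![\Lambda]\!]$, a \emph{special $(j,u)$-cycle} is an element $z\in\tilde C$ of the following form, where $\xi\in C_{2j-1}$:
\begin{itemize}
\item if $j=0$, then $z=(0,\xi,u)$ with $d\xi=\delta_2(u)$;
\item if $j\geq1$, then $z=(0,\xi,0)$ with $d\xi=0$, with $\delta_1v^i\xi=0$ for $0\leq i<j-1$, and with $\delta_1v^{j-1}\xi=u$.
\end{itemize}
The Fr{\o}yshov invariant $h$ of $\tilde C$ satisfies
\begin{equation}\label{eq:h}
h=-\tfrac12\sigma(K)=-\chi(C_*)
\end{equation}
by \cite{ds-equivariant,ds-clasp}, and when $h\geq0$ it is the largest $j$ for which there is a special $(j,u)$-cycle with $u\neq0$.  Let $\tilde C^+$ denote $\tilde C$ with the deformed differential
\[ d^+(\xi,\xi',u)=\tilde d(\xi,\xi',u)+(0,2\Lambda\xi,0), \]
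and let $H^+$ be its homology modulo torsion, which is free of rank one.  If $h\geq0$ and $z$ is a special $(h,u)$-cycle with $u\neq0$, then \cite[Definition~4.1]{disst} reads
\begin{equation}\label{eq:s}
\tilde s(K)=\ord(u)-\max\{i\mid [z]\in\Lambda^iH^+\}.
\end{equation}

The bound on $\tilde s$ comes from the following elementary fact.

\begin{lemma}\label{lem:congruence}
If $P=\sum_{l\text{ odd}}c_lT^{2l}$ is a Laurent polynomial with integer coefficients, then $\ord(4\Lambda^2-P)\leq3$.
\end{lemma}

\begin{proof}
Substitute $T=e^{t/2}$, so that $\Lambda=t+O(t^3)$ and $4\Lambda^2=4t^2+O(t^4)$.  If the order were at least $4$, then comparing Taylor coefficients would give
\[ \sum c_l=0,\qquad\sum lc_l=0,\qquad\sum l^2c_l=8,\qquad\sum l^3c_l=0. \]
Hence $\sum(l-1)(l^2-1)c_l=-8$.  This is impossible, since $(l-1)(l^2-1)$ is divisible by $16$ whenever $l$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:s-bound}]
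By Proposition~\ref{prop:dihedral}, both points of $X^*(K)$ are nondegenerate.  So we may take $C_*$ to have rank $2$ and $\tilde C$ to have rank $5$.  Theorem~\ref{thm:khi} gives $\dim\KHI(K)\geq\det(K)=5$.  Hence $\dim\KHI(K)=5$, and $\tilde d$ vanishes at $T=1$.  In particular $\delta_2$ is divisible by $\Lambda$.

By \eqref{eq:h} we have $h\in\{0,\pm2\}$.  The mirror of $K$ satisfies the same hypotheses, and mirroring changes the signs of $h$ and $\tilde s$.  It is therefore enough to show that $\tilde s(K)\leq0$ if $h=0$, and that $0\leq\tilde s(K)\leq3$ if $h=2$.

Suppose that $h=0$.  The two generators of $C_*$ have opposite parity, so $v=0$.  We have $d\delta_2=0$, and $\delta_1\delta_2=0$ for reasons of degree, so
\[ y=\left(-\frac{\delta_2(1)}{2\Lambda},\,0,\,1\right) \]
is a cycle in $\tilde C^+$.  If $z=(0,\xi,u)$ is a special $(0,u)$-cycle with $u\neq0$, then
\[ d^+(\xi,0,0)=(\delta_2(u),2\Lambda\xi,0)=2\Lambda(z-uy). \]
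Thus $[z]=u[y]$ in $H^+$, and \eqref{eq:s} gives $\tilde s(K)\leq0$.

Now suppose that $h=2$.  Then $\delta_1v\neq0$, so $C_*$ is generated by elements $\xi_1$ and $\xi_3$ of degrees $1$ and $3$, and both $d$ and $\delta_2$ vanish.  Write
\[ \delta_1\xi_1=e,\qquad v\xi_3=p\,\xi_1,\qquad v\xi_1=q\,\xi_3, \]
where $e,p,q\in\Z[T^{\pm1}]$ and $ep\neq0$.  Let $\xi_i'=(0,\xi_i,0)$ and $\theta=(0,0,1)$.  Then $\xi_3'$ is a special $(2,ep)$-cycle.  The elements $\xi_1',\xi_3',\theta$ are cycles in $\tilde C^+$, and
\[ d^+(\xi_1,0,0)=2\Lambda\xi_1'+q\xi_3'+e\theta,\qquad d^+(\xi_3,0,0)=p\xi_1'+2\Lambda\xi_3'. \]
These two boundaries are linearly independent, so the homology of $\tilde C^+$ is generated by $\xi_1',\xi_3',\theta$ with these two relations.  Both relations are killed by the linear map
\[ \xi_1'\mapsto-2\Lambda e,\qquad \xi_3'\mapsto ep,\qquad \theta\mapsto4\Lambda^2-pq. \]
This map is nonzero, so it identifies $H^+$ with the ideal $(2\Lambda e,\,ep,\,4\Lambda^2-pq)$ of $\Q[\![\Lambda]\!]$.  It sends the special cycle to $ep$, and so \eqref{eq:s} becomes
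\begin{equation}\label{eq:s-min}
\tilde s(K)=\min\big(\ord(2\Lambda e),\ \ord(ep),\ \ord(4\Lambda^2-pq)\big).
\end{equation}

The product $pq$ counts pairs consisting of an instanton of index $2$ from $\xi_3$ to $\xi_1$ and another from $\xi_1$ to $\xi_3$.  Each pair concatenates to a loop with $8k+4l=4$, so its monopole number $l$ is odd.  Thus $pq$ is an integer combination of the $T^{2l}$ with $l$ odd.  Lemma~\ref{lem:congruence} and \eqref{eq:s-min} now give $0\leq\tilde s(K)\leq3$.
\end{proof}

\subsection{Strong quasipositivity}

Knots with five-dimensional $\KHI$ are analyzed in \cite{bs-take}, and we claim no novelty for Proposition~\ref{prop:sqp}.  We give a short proof using knot Floer homology with $\Q$ coefficients \cite{os}.  It relies on the following results.
\begin{enumerate}
\item[(a)] Every knot in $S^3$ satisfies $\dim\HFK(K)=\dim\KHI(K)$.  This is the main theorem of \cite{iso}, applied to the knot exterior with two meridional sutures.
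\item[(b)] If $K$ is fibered of genus $g\geq1$, then for either $K$ or its mirror, the first differential $\HFK(K,1-g)\to\HFK(K,-g)$ in the spectral sequence converging to $\widehat{\mathit{HF}}(S^3)$ is nonzero \cite{bvv}.  (The proof there is written modulo $2$, but it exhibits a single embedded bigon and so applies over $\Q$.)
\item[(c)] A fibered knot with $\tau(K)=g(K)$ is strongly quasipositive \cite{hedden}.
\item[(d)] If $\HFK(K)\cong\HFK(T_{2,5})$ as bigraded $\Q$-vector spaces, then $K=T_{2,5}$ \cite{frw}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:sqp}]
Let $g$ be the genus of $K$, and normalize $\Delta_K(1)=1$.  Since $\sum|a_j|\geq\det(K)=5$, Theorem~\ref{thm:khi} and (a) give
\[ \dim\KHI(K,j)=\dim\HFK(K,j)=|a_j| \]
for all $j$.  The coefficient $a_0$ is odd.  If $|a_g|=2$ then $\Delta_K(1)=\pm4\pm1$, which is absurd, so $|a_g|=1$ and $K$ is fibered.  The only fibered knot of genus one and determinant $5$ is the figure eight, so $g\geq2$.  Then $a_{g-1}\neq0$ by Theorem~\ref{thm:khi}, and $\HFK(K)$ has a basis $x_g,x_{g-1},x_0,x_{1-g},x_{-g}$ indexed by Alexander grading.  The conditions $\Delta_K(1)=1$ and $|\Delta_K(-1)|=5$ force
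\begin{equation}\label{eq:alexander}
a_0=1,\qquad a_g=-a_{g-1}=(-1)^g.
\end{equation}

Take a reduced model of the knot Floer complex over $\Q[U,V]$, set $V=1$, and expand its differential as $\partial_0+U\partial_1+\cdots$.  Let $F_s$ be the span of the $x_j$ with $j\leq s$.  Then $\partial_0$ is a differential with $\partial_0F_s\subset F_{s-1}$, whose homology is $\Q$ in Maslov degree $0$.  In particular it has rank $2$.  The map $\partial_1$ anticommutes with $\partial_0$, raises Maslov degree by one, and satisfies $\partial_1F_s\subset F_{s+1}$.  By (b), after mirroring we may assume that $\partial_0x_{1-g}\neq0$.  The symmetry which exchanges $U$ and $V$ then shows that $\partial_1x_{g-1}\notin F_{g-1}$.

We claim that some $\partial_0$-cycle lies outside $F_{g-1}$.  If $\partial_0$ has rank $2$ on $F_{g-1}$, then $\partial_0x_g\in\partial_0F_{g-1}$ and the claim follows.  Otherwise $\partial_0$ has rank $1$ on both $F_{g-1}$ and $F_{g-2}$, since $x_{1-g}\in F_{g-2}$.  Then there is a cycle $y\in F_{g-1}\ssm F_{g-2}$, and $\partial_1y$ is the desired cycle.

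All boundaries lie in $F_{g-1}$, so this cycle generates the homology and is not homologous to any cycle in $F_{g-1}$.  Hence $\tau(K)=g$, and $K$ is strongly quasipositive by (c).  It also follows that $F_{g-1}$ is acyclic and that $x_g$ has Maslov degree $0$.  So $a_g=1$, and $g$ is even by \eqref{eq:alexander}.

Finally, let $g=2$.  Then $x_2$ and $x_1$ have Maslov degrees $0$ and $-1$, so by symmetry $x_{-1}$ and $x_{-2}$ have degrees $-3$ and $-4$.  Since $F_1$ is acyclic and $x_1\notin\partial_0F_1$, we have $\partial_0x_1\neq0$, and so $x_0$ has degree $-2$.  These are the bigradings of $\HFK(T_{2,5})$, and (d) completes the proof.
\end{proof}

\section{Nearby meridian angles}\label{sec:nearby}

In this section we prove Theorem~\ref{thm:nearby}.  Any representation $\rho:G\to SU(2)$ with $\rho(m)\neq\pm1$ can be conjugated so that
\begin{equation}\label{eq:coordinates}
\rho(m)=e^{\bi\alpha},\qquad\rho(\ell)=e^{\bi\beta}
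\end{equation}
for a unique point $(\alpha,\beta)$ of the cylinder $Q=(0,\pi)\times(\R/2\pi\Z)$, which is an open subset of the pillowcase.  The abelian representations lie over $\{\beta=0\}$.  For a curve $\gamma\subset Q$, let $R(K\mid\gamma)$ be the set of representations which satisfy \eqref{eq:coordinates} for some $(\alpha,\beta)\in\gamma$.  We use the following result of Sivek and Zentner, which builds on \cite{zentner}.

\begin{theorem}[{\cite[Theorem~4.5, Lemma~4.6, and the proof of Theorem~4.8]{sz}}]\label{thm:sz}
Let $\gamma$ be the image of $\{\alpha=\frac\pi2\}$ under a compactly supported, area-preserving isotopy of $Q$.  Then there are curves $\gamma'$, arbitrarily $C^1$-close to $\gamma$, and holonomy perturbations $f_0$ on $Y(K)$, such that the critical points of $\CS_{f_0}$ are irreducible and form a double cover of $R(K\mid\gamma')$.  The critical points over an abelian representation at $(\alpha,0)$ are nondegenerate if $\gamma'$ is transverse to $\{\beta=0\}$ there and $\Delta_K(e^{2i\alpha})\neq0$.
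\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nearby}]
The figure eight has $n_\alpha=2$ for $\frac\pi3<\alpha<\frac{2\pi}3$ \cite{klassen}, so by Lemma~\ref{lem:M} we may assume that $M(K)\geq2$.  Then $n_{\pi/2}(K)\geq2$ by Theorem~\ref{thm:two-values}.

Suppose that the theorem fails.  Twisting by $\varepsilon$ shows that $n_\alpha=n_{\pi-\alpha}$, and the conditions $n_\alpha=0$ and $n_\alpha=1$ are semi-algebraic in $\cos\alpha$.  So there is an $\epsilon>0$ such that $n_\alpha$ is identically $0$ or identically $1$ on $(\frac\pi2-\epsilon,\frac\pi2)$.  In the second case, after decreasing $\epsilon$, these classes lie over the graph of a smooth function $\beta(\alpha)$, because semi-algebraic functions are piecewise smooth.  We may also assume that $\Delta_K(e^{2i\alpha})\neq0$ for $|\alpha-\frac\pi2|\leq\epsilon$.  No abelian representation over this closed strip is then a limit of irreducibles \cite[Theorem~19]{klassen}, so the irreducibles have compact image in the strip.

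Since $n(K)$ is finite, some point $(\frac\pi2,\beta_0)$ is not the image of any representation.  Decreasing $\epsilon$ again, the same holds for the square $|\alpha-\frac\pi2|\leq\epsilon$, $|\beta-\beta_0|\leq\epsilon$.  Choose a smooth function $\varphi:\R/2\pi\Z\to(-\epsilon,\epsilon)$ with integral zero which equals a small negative constant when $|\beta-\beta_0|\geq\epsilon/2$, and let
\[ \gamma=\left\{\alpha=\tfrac\pi2+\varphi(\beta)\right\}. \]
A primitive of $\varphi$, cut off near the ends of $Q$, generates a Hamiltonian isotopy carrying $\{\alpha=\frac\pi2\}$ to $\gamma$.  The curve $\gamma$ crosses $\{\beta=0\}$ once, transversely.  It meets the image of the irreducibles in at most one point, where it crosses the graph of $\beta(\alpha)$ transversely.  Both properties persist for $C^1$-close curves.

Theorem~\ref{thm:sz} thus provides a perturbation whose critical set is a double cover of a point and at most one circle.  This set consists of two nondegenerate points and at most two circles, and $\CS_{f_0}$ is constant on each circle.  Theorem~\ref{thm:ls} gives \eqref{eq:count} once more, which contradicts $M(K)\geq2$.
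\end{proof}

\end{document}
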